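\documentclass{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Sym}{\mathrm{Sym}}
\numberwithin{equation}{section}

\title[Normal integral bases over regular local rings]{Normal integral bases and weak ramification\\ over regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

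\begin{abstract}
Let $G$ be a finite group of automorphisms of a regular local ring $B$ that is finite over $A=B^{G}$.
We determine when some $G$-stable ideal of $B$ is free over the group ring $A[G]$, with no restriction on the
dimension, the characteristic or the residue field. The existence of one such ideal forces the wild inertia group to be
normal and elementary abelian, and forces the wild part of $B/A$ to be a tensor product of monogenic extensions of
three explicit types, two of which exist only in mixed characteristic and in dimension at least two.
We list all the free ideals and give a formula for their generators. In dimension one these results reduce to the
theorems of Noether, Ullom, K\"ock and Johnston. By contrast, we show that every finite $p$-group can occur if the
ideal is only required to be cohomologically trivial.
\end{abstract}

\maketitle

\section{Introduction}

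Let $B$ be a regular local ring of positive dimension, with maximal ideal $\m$ and residue field $k$ of characteristic
$p>0$. Let $G$ be a finite group of automorphisms of $B$, put $A=B^{G}$, and assume that $B$ is finite over $A$.
Write $L/K$ for the extension of fraction fields and $G_{0}$ for the inertia group, that is, the kernel of the action on $k$.
By an \emph{ambiguous ideal} we mean a non-zero $G$-stable principal fractional ideal of $B$. We ask which ambiguous ideals
are free over $A[G]$. (A fractional ideal that is free over $A$ is divisorial, so nothing is lost by considering only
principal ones.) In geometric terms, we ask which equivariant line bundles on a regular scheme have a normal basis
locally on the quotient.

Suppose first that $L/K$ is an extension of local fields, with ramification groups $G_{i}$.
The theorem named after Noether \cite{No} says that $B$ is free if and only if $G_{1}=1$.
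Ullom \cite{Ul} showed that no ideal is free unless $L/K$ is weakly ramified, meaning that $G_{2}=1$.
Erez \cite{Er} showed that in odd degree this condition is equivalent to the freeness of the square root of the inverse different.
K\"ock \cite[Th.\ 1.1]{Ko} completed the picture: $\m^{n}$ is free exactly when $G_{2}=1$ and $n \equiv 1 \bmod |G_{1}|$.
Explicit generators were found by Kawamoto \cite{Ka} in the tame case and by Johnston \cite{Jo} in general.

In higher dimension the tame case is well understood, and it is the local basis of geometric Galois module theory
(see \cite{Ch}). If $p \nmid |G_{0}|$ then $B$ has a normal basis precisely when $A$ is regular, and by a theorem of
Serre \cite{Se1} this happens precisely when $G_{0}$ acts on $\m/\m^{2}$ as a pseudo-reflection group.
Wild actions are far more varied than in dimension one, even when $A$ is regular. For instance, $G_{0}$ can be
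$\mathrm{GL}_{n}(\F_{p})$, and the ramification divisors can be numerous, singular, or inseparable over their images.
Groups of order $p$ are studied in \cite{KL,LS}, but we know of no earlier classification of the wild actions that admit a free ideal.
We give one here.

We first describe the building blocks. Let $E$ be a group of order $q=p^{n}>1$ acting faithfully on a normal local
domain $R'$ with fixed ring $R$, and suppose that $R'=R[z]$ for some non-unit $z$. The reduction of $R'$ modulo the
maximal ideal of $R$ is then $\kappa[z]/(z^{q})$, where $\kappa$ is the residue field.
For $y \in R'$, let $\ord(y)$ be the $z$-adic order of the image of $y$ in this ring.

\begin{definition}\label{def:weak}
We call such an extension $R'/R$ \emph{elementary} if the ideal $\fa=(\sigma z-z)R'$ is the same for all
$1 \neq \sigma \in E$ and is of one of the following types:
\begin{enumerate}[label=\rm{(\alph*)}]
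\item $\fa=(x^{2})$, where $\ord(x)=1$;
\item $q=p$ and $\fa=(xx^{*})$, where $x,x^{*}$ are non-associate and $\ord(x)=\ord(x^{*})=1$;
\item $q=p>2$ and $\fa=(x)$, where $x$ is prime and $\ord(x)=2$.
\end{enumerate}
We call $B/A$ \emph{weakly ramified} if $G_{0}$ has a normal Sylow $p$-subgroup $W=W_{1} \times \cdots \times W_{r}$, with $r \geq 0$, such that
\[
B = B_{1} \otimes_{B^{W}} \cdots \otimes_{B^{W}} B_{r},
\]
where $B_{i}$ is the fixed ring of $\prod_{j \neq i} W_{j}$ and each $B_{i}/B^{W}$ is elementary.
We write $q_{i},z_{i},x_{i},x_{i}^{*}$ for the data belonging to $B_{i}$.
\end{definition}

In dimension one only type (a) is possible and $r \leq 1$. The definition then says that the residue extension is separable and $G_{2}=1$.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}[label=\rm{(\roman*)}]
\item some ambiguous ideal is free over $A[G]$;
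\item some ambiguous ideal is projective over $A[G]$;
\item $A$ is regular and $B/A$ is weakly ramified.
\end{enumerate}
When they hold, an ambiguous ideal $\I$ is free over $A[G]$ if and only if for each $i$ we have
\begin{equation}\label{eq:congruences}
\begin{cases}
v_{x_{i}}(\I) \equiv 1 \bmod q_{i} & \text{in type \rm{(a)}},\\
v_{x_{i}}(\I)+v_{x_{i}^{*}}(\I) \equiv 1 \bmod p & \text{in type \rm{(b)}},\\
2v_{x_{i}}(\I) \equiv 1 \bmod p & \text{in type \rm{(c)}}.
\end{cases}
\end{equation}
\end{theorem}

Theorem \ref{thm:generator} gives a formula for a free generator in terms of one for the tame extension $B^{W}/A$.
We record some consequences of the classification.

\begin{cor}\label{cor:main}
Suppose that some ambiguous ideal is free over $A[G]$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item The Sylow $p$-subgroup of $G_{0}$ is normal and elementary abelian.
\item If $B$ has characteristic $p$, then the wildly ramified prime divisors are cut out by part of a regular system of parameters.
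\item If $|G|$ is odd, then the inverse different has a square root, and this square root is free over $A[G]$.
\end{enumerate}
\end{cor}

After the preliminaries of \S \ref{sec:prelims}, we construct the free ideals of a weakly ramified extension in \S \ref{sec:explicit}.
The substance of Theorem \ref{thm:main} is the converse, in which nothing is known at the outset about the group or the branch locus.
In \S \ref{sec:one-prime} we study the inertia group of a single prime divisor.
In \S \ref{sec:reduction} we show that the wild parts of these groups generate a Sylow $p$-subgroup $W$ of $G_{0}$ and that $B^{W}$ is regular.
In \S \ref{sec:commute} we prove that $W$ is abelian, by counting Jordan blocks at the intersection of two divisors.
In \S \ref{sec:abelian} we find the extensions of type (c) and split $B$ into its factors.

We next turn to the structure of $B$ over its associated order $\mathfrak{A}=\{\xi \in K[G] \mid \xi B \subseteq B\}$.
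For weakly ramified extensions of local fields this was found by Byott \cite{By} in the abelian $p$-adic case and by
Johnston \cite[Th.\ 1.2]{Jo} in general. The following extension is proved in \S \ref{sec:order}.
Its hypotheses on the $x_{i}$ are automatic in dimension one.

\begin{theorem}\label{thm:order}
Assume the conditions of Theorem \ref{thm:main}. Suppose that every factor $B_{i}$ has type {\rm (a)} and that every ideal
$x_{i}B$ is $G$-stable. Let $\Gamma_{i}$ be the inertia group of $x_{i}B$ and let $\pi_{i}$ generate $x_{i}B \cap A$. Then
\[
\mathfrak{A}=A[G][\pi_{1}^{-1}\Tr_{\Gamma_{1}},\ldots,\pi_{r}^{-1}\Tr_{\Gamma_{r}}],
\]
and each free generator of $x_{1}\cdots x_{r}B$ over $A[G]$ freely generates $B$ over $\mathfrak{A}$.
\end{theorem}

For local fields an ideal is free if and only if it is cohomologically trivial (see \cite[\S 1]{Ko}).
In higher dimension the second condition is much weaker, as we show in \S \ref{sec:flags}.

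\begin{theorem}\label{thm:flags}
Every finite $p$-group acts faithfully and $\overline{\F}_{p}$-linearly on some power series ring
$\overline{\F}_{p}[[y_{1},\ldots,y_{d}]]$ in such a way that some ambiguous ideal is cohomologically trivial.
\end{theorem}

\subsection{Conventions and Notation}
A `prime' is a prime element of $B$, taken up to units. If $B$ has characteristic $p$ then every prime divides $p$.
We abbreviate $\langle \sigma \rangle$ to $\sigma$ in subscripts and superscripts. For $H \leq G$, $\sigma \in G$ and a prime $x$ we use the following notation.

\medskip

\begin{tabular}{ll}
$\m_{H}$ & the maximal ideal of the Noetherian normal local ring $B^{H}$\\
$\Tr_{H}$, $\Nm_{H}$ & the trace and norm from $L$ to $L^{H}$\\
$\fa_{\sigma}$ & the ideal of $B$ generated by $(\sigma-1)B$\\
$v_{x}$, $e_{x}$ & the valuation at $x$ and its ramification index over $K$\\
$G_{x}$ & the inertia group $\{\sigma \in G \mid \fa_{\sigma} \subseteq xB\}$\\
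$W_{x}$ & the unique Sylow $p$-subgroup of $G_{x}$
\end{tabular}

\medskip

\noindent
Recall that $e_{x}$ divides $|G_{x}|$. If $x \nmid p$ then $B/xB$ has characteristic zero, $|G_{x}|=e_{x}$,
the map $g \mapsto gx/x$ embeds $G_{x}$ in $(B/xB)^{\times}$, and the different has valuation $e_{x}-1$ at $x$.
We use freely that $B$ is free over $B^{H}$ if and only if $B^{H}$ is regular \cite[Th.\ 23.1 and 23.7]{Ma}, and that regular local rings are factorial.

\section{Preliminaries}\label{sec:prelims}

\subsection{Cohomological triviality}
Let $H \leq G$ and let $M$ be a cohomologically trivial $B^{H}[H]$-module. If $a \in B^{H}$ is not a zero divisor on $M$, then $M/aM$
is cohomologically trivial. So is any flat base change of $M$ over $B^{H}$, and so is $M^{N}$ as an $H/N$-module for $N$ normal in $H$.
If $H$ is a $p$-group and $pM=0$, then $M$ is free over $\F_{p}[H]$. For these facts see \cite[Ch.\ IX]{Se2}.

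\begin{lemma}\label{lem:invariant-gen}
Let $P \leq G_{0}$ be a $p$-group and let $\I$ be a non-zero $P$-stable principal fractional ideal.
\begin{enumerate}[label=\rm{(\roman*)}]
\item If $P \neq 1$ and $\I$ has a $P$-invariant generator, then $\I$ is not cohomologically trivial for $P$.
\item If $\I^{n}$ has a $P$-invariant generator for some $n$ prime to $p$, then so does $\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\I \cong B$, and $1 \notin \Tr_{P}(B)$ because $\Tr_{P}(b) \equiv |P|b \equiv 0 \bmod \m$.
In (ii) the obstruction is a class in $H^{1}(P,B^{\times})$ that is killed by both $n$ and $|P|$.
\end{proof}

\subsection{Monogenic extensions}\label{subsec:monogenic}
Let $P \leq G_{0}$ be a $p$-group of order $q>1$ and suppose that $B=B^{P}[z]$ with $z \in \m$.
Then $1,z,\ldots,z^{q-1}$ is a $B^{P}$-basis of $B$, so $B^{P}$ is regular, and $\fa_{\sigma}=(\sigma z-z)$ for $\sigma \in P$.
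By Nakayama's Lemma, the other generators lying in $\m$ are the elements $y$ with $\ord(y)=1$. These lie outside $\m^{2}$.
Let $f$ be the minimal polynomial of $z$. Euler's formulae \cite[III, \S 6]{Se2} show that the different of $B/B^{P}$ is generated by
$f'(z)=\prod_{\sigma \neq 1}(z-\sigma z)$, and that for $y \in B$
\begin{equation}\label{eq:euler}
\Tr_{P}(y/f'(z)) \text{ is the coefficient of } z^{q-1} \text{ in } y.
\end{equation}

We also need a theorem of Kir\'aly and L\"utkebohmert \cite[Th.\ 2 and its proof]{KL}:
if $\sigma$ has prime order and $\fa_{\sigma}=(\sigma z-z)$ for some $z \in B$, then $B=B^{\sigma}[z]$.

\subsection{A lemma on normal bases for $p$-groups}

\begin{lemma}\label{lem:p-groups}
Let $P$ and $\I$ be as in Lemma \ref{lem:invariant-gen}, and let $\I^{\vee}=\{y \in L \mid \Tr_{P}(y\I) \subseteq B^{P}\}$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item If each of $\I$ and $\I^{\vee}$ contains an element of trace $1$, then $\I$ is free over $B^{P}[P]$.
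\item If $B^{P}$ is regular and $\I$ is cohomologically trivial for $P$, then $\I$ is free over $B^{P}[P]$.
\item Suppose that $\I$ is free over $B^{P}[P]$. Then so is $\I^{\vee}$, and $B^{P}$ is regular with residue field $k$.
The free generators of $\I$ are the elements $\theta$ with $\I=\theta B$. For any of these, $\m$ is generated by $\m_{P}$ and the elements $g\theta/\theta-1$ with $g \in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $B^{P}[P]$ is local, and its radical $J$ is generated by $\m_{P}$ and the augmentation ideal.

(i) Let $\theta \in \I$ and $\theta^{\vee} \in \I^{\vee}$ have trace $1$. The $B^{P}[P]$-linear map $\I \to B^{P}[P]$ given by
$y \mapsto \sum_{g} \Tr_{P}(y \cdot g\theta^{\vee})g$ sends $\theta$ to an element of augmentation $1$.
So it is surjective, and it is injective by comparison of ranks.

(ii) Dividing by a regular system of parameters of $B^{P}$, we see that $\I/\m_{P}\I$ is cohomologically trivial and has dimension $|P|$ over $B^{P}/\m_{P}$.
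It has non-zero invariants, and so contains an element of non-zero trace. Such an element generates it over the group algebra, because $\Tr_{P}$ spans the
socle of that algebra (see \cite{CO} or \cite[Prop.\ 5.1]{Jo}). Now apply Nakayama's Lemma.

(iii) We have $\I^{\vee} \cong \mathrm{Hom}_{B^{P}}(\I,B^{P})$, and $B \cong \I$ is free over $B^{P}$.
The group $P$ acts trivially on the line $\I/\m\I$, so $J\I \subseteq \m\I$.
As $J\I$ is the unique maximal submodule of $\I$, we get $J\I=\m\I$. This equality gives the remaining claims.
\end{proof}

\section{The explicit description of the free ideals}\label{sec:explicit}

In this section $B/A$ is weakly ramified. Since $B$ is free over $B^{W}$ and over each $B_{i}$, these rings are regular, and
\begin{equation}\label{eq:fibre}
B/\m_{W}B = k[z_{1},\ldots,z_{r}]/(z_{1}^{q_{1}},\ldots,z_{r}^{q_{r}}).
\end{equation}
The elements $x_{i},x_{i}^{*}$ remain prime in $B$. This is clear in types (a) and (b), where they lie outside $\m^{2}$.
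In type (c) we have $x_{i} \notin \m^{3}$, so $x_{i}$ has at most two prime factors in $B$, counted with multiplicity;
but their number is a power of the odd prime $p$. By \eqref{eq:fibre}, primes belonging to different indices are distinct.

\begin{prop}\label{prop:wild-part}
A non-zero $W$-stable principal fractional ideal $\I$ is free over $B^{W}[W]$ if and only if it satisfies \eqref{eq:congruences}.
\end{prop}

\begin{proof}
The different of $B/B^{W}$ is generated by $\delta=\prod_{i}\delta_{i}$, where $\delta_{i}=f_{i}'(z_{i})$ and $f_{i}$ is the minimal polynomial of $z_{i}$.
So only the primes $x_{i},x_{i}^{*}$ ramify over $B^{W}$. Their $q_{i}$th powers are associate to their norms from $B_{i}$ to $B^{W}$.
Since $B^{W}$ is factorial, we can multiply $\I$ by an element of $L^{W}$ so as to obtain $\I=t^{-1}B$, where $t=\prod_{i}t_{i}$ and
$t_{i}$ is a monomial in $x_{i}$ (and $x_{i}^{*}$) with exponents between $0$ and $q_{i}-1$. This can be done without changing the
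valuations at $x_{i},x_{i}^{*}$ modulo $q_{i}$.

Put $t_{i}^{\vee}=\delta_{i}/t_{i} \in B_{i}$ and $t^{\vee}=\delta/t$. Then $\I=t^{\vee}\delta^{-1}B$ and $\I^{\vee}=t\delta^{-1}B$.
Let $n_{i}$ be the sum of the values of $\ord$ on the prime factors of $t_{i}$, counted with multiplicity.
Modulo $\m_{W}$, the elements $t_{i}$ and $t_{i}^{\vee}$ are unit multiples of $z_{i}^{n_{i}}$ and $z_{i}^{2q_{i}-2-n_{i}}$.
Condition \eqref{eq:congruences} says that $n_{i} \equiv -1 \bmod q_{i}$, that is, $n_{i}=q_{i}-1$.

If $n_{i}=q_{i}-1$ for all $i$, then $t^{\vee}/\delta$ and $t/\delta$ have unit trace by \eqref{eq:euler}, and $\I$ is free by Lemma \ref{lem:p-groups} (i).
Conversely, suppose that $\I$ is free. Then $\I$ and $\I^{\vee}$ are cohomologically trivial and contain $1$, so each contains an element of trace $1$.
Hence neither $t^{\vee}$ nor $t$ lies in $\m_{W}B$, and \eqref{eq:fibre} forces $n_{i}=q_{i}-1$.
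\end{proof}

\begin{theorem}\label{thm:generator}
Suppose that $A$ is regular and that $B/A$ is weakly ramified. Let $\I$ be an ambiguous ideal satisfying \eqref{eq:congruences}.
Then $\I^{W}$ is free over $A[G/W]$.
\begin{itemize}
\item Let $\theta$ be any generator of $\I$ as a $B$-module.
\item Let $\gamma$ be any free generator of $\I^{W}$ over $A[G/W]$.
\end{itemize}
Then $\varepsilon=\gamma\theta/\Tr_{W}(\theta)$ is a free generator of $\I$ over $A[G]$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:wild-part} and Lemma \ref{lem:p-groups} (iii), $\theta$ freely generates $\I$ over $B^{W}[W]$.
Thus $\I^{W}=\Tr_{W}(\theta)B^{W}$, which is free over $A$.
The inertia subgroup of $H=G/W$ has order prime to $p$, so $B^{W}$ contains an element of $H$-trace $1$. Therefore $\I^{W}$ is projective over $A[H]$.

Choose a complete discrete valuation ring $R$ dominating $A$. By Swan's theorem \cite[Cor.\ 6.4]{Sw}, a finitely generated projective $R[H]$-module is
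determined by its generic fibre. So the Normal Basis Theorem gives $\I^{W} \otimes_{A} R \cong R[H]$.
Passing to residue fields, and applying the Noether--Deuring Theorem and then Nakayama's Lemma, we obtain $\I^{W} \cong A[H]$.

Now $\varepsilon \in \I$ and $\Tr_{W}(\varepsilon)=\gamma$. The trace identifies the $W$-coinvariants of $\I$ with $\I^{W}$.
Since $W$ is a normal $p$-subgroup of $G$, its augmentation ideal lies in the radical of $A[G]$.
So $\varepsilon$ generates $\I$ by Nakayama's Lemma, and it does so freely by comparison of ranks.
\end{proof}

\begin{remark}
If $G=W$ one can take $\varepsilon=\theta$. For local fields one can take for $\gamma$ the generator of Kawamoto \cite{Ka}, which gives another form of \cite[Th.\ 1.1]{Jo}.
Suppose that $G=G_{0}$, that $H=G/W$ is abelian, and that $A$ contains the $|H|$th roots of unity. Then $H=\prod_{j}\mu_{e_{j}}$ acts diagonally
on a regular system of parameters $(y_{j})$ of $B^{W}$. If $\gamma_{0}$ is an eigenvector generating $\I^{W}$ over $B^{W}$, one can take
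$\gamma=\gamma_{0}\prod_{j}(1+y_{j}+\cdots+y_{j}^{e_{j}-1})$, since the terms of the expanded product form an $A$-basis and have distinct characters.
We do not give a closed formula for $\gamma$ for a general tame reflection group.
\end{remark}

\begin{example}
Let $\F_{q}$ act on $\F_{q}[[z]]$ by $z \mapsto z/(1+az)$. This has type (a).
For $n<p$, the wreath product $\F_{q} \wr S_{n}$ acts on $\F_{q}[[z_{1},\ldots,z_{n}]]$ with regular fixed ring, and the ideal $(z_{1}\cdots z_{n})$ is free.
\end{example}

\begin{example}
Let $\zeta$ be a primitive $p$th root of unity. On $\Z_{p}[\zeta][[z]]$, the automorphism $z \mapsto \zeta z/(1+z)$ has order $p$ and is of type (b),
with $x=z$ and $x^{*}=z+1-\zeta$. For odd $p$, put $\alpha=\zeta+\zeta^{-1}-2$. On $\Z_{p}[\alpha][[z]]$, the automorphism
$z \mapsto (z+\alpha)/(1+\alpha+z)$ has order $p$ and is of type (c), with $x=z^{2}+\alpha z-\alpha$. Here $x^{(p+1)/2}$ generates a normal basis of the ideal $(x^{(p+1)/2})$.
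This second automorphism is familiar from the deformation theory of wild covers of curves \cite{BM}.
\end{example}

\section{Ramification at a single prime}\label{sec:one-prime}

In \S\S \ref{sec:one-prime}--\ref{sec:commute} we assume that there is a cohomologically trivial ambiguous ideal $\I=\theta B$.

Let $\sigma \in G_{x}$ have order $p$. A unit of norm $1$ for $\sigma$ reduces to a $p$th root of unity in the domain $B/xB$.
This applies to $\sigma x/x$ and to $\sigma\theta/\theta$. In particular, the hypothesis of the next lemma always holds if $x \mid p$, and it holds with $\lambda=-2$ if $p=2$ and $x \nmid 2$.

\begin{lemma}\label{lem:reflection}
Let $\sigma \in G_{x}$ have order $p$. Suppose that $\sigma x/x \equiv 1+\lambda \bmod x$ for some $\lambda \in B^{\sigma}$, and take $\lambda=0$ if $x \mid p$.
Then $B=B^{\sigma}[x]$, and $\sigma x-x=x(\lambda+\nu x)$ for some $\nu \in B^{\times}$.
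\end{lemma}

\begin{proof}
The ramification index of $x$ over $B^{\sigma}$ is $p$. This is clear if $x \nmid p$.
If $x \mid p$ and the index were $1$, then the localisation of $\I$ at $x$ would have an invariant generator, contrary to Lemma \ref{lem:invariant-gen} (i).
Hence $xB \cap B^{\sigma}=sB^{\sigma}$, where $s=\Nm_{\sigma}(x)$ is associate to $x^{p}$.
The element $\sum_{i=0}^{p-1}(1+\lambda)^{i}$ lies in this ideal, so
\begin{equation}\label{eq:p-deep}
p \in (\lambda,x^{p}).
\end{equation}

Note that $\lambda \in \m$. Let $C=B/(\lambda,x)$ and let $F^{j}=x^{j}(\I/\lambda\I)$.
As $x$ is not a zero divisor on $B/\lambda B$, the element $x^{j}\theta$ identifies $F^{j}/F^{j+1}$ with $C$.
Write
\[
\sigma x/x=1+\lambda+\nu x, \qquad \sigma\theta/\theta \equiv 1+hx \bmod \lambda, \qquad \sigma b-b=x\,\partial b \quad (b \in B).
\]
Then $T=\sigma-1$ maps $F^{j}$ into $F^{j+1}$, and the induced map $C \to C$ on graded pieces is
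\begin{equation}\label{eq:Dj}
D_{j}(b)=\partial b+(h+j\nu)b .
\end{equation}

The module $M=F^{0}/F^{p}=\I/(\lambda,s)\I$ is cohomologically trivial. It is killed by $p$, by \eqref{eq:p-deep}, so
\[
F^{p-1}/F^{p} \subseteq M^{\sigma}=\Tr_{\sigma}M=T^{p-1}M.
\]
Thus $D_{p-2}\cdots D_{0}$ is surjective. On the other hand, $(1+T)^{p}=1$ gives $T^{p} \in pT\Z[T]$, and so $T^{p}F^{0} \subseteq pF^{1} \subseteq F^{p+1}$.
Thus $D_{p-1}D_{p-2}\cdots D_{0}=0$. We conclude that $D_{p-1}=0$.
Taking $b=1$ in \eqref{eq:Dj} gives $h=\nu$ in $C$, and then $\partial b=0$ in $C$ for all $b$.
So $D_{j}$ is multiplication by $(j+1)\nu$, and the surjectivity above shows that $\nu$ is a unit.

Since $h=\nu$ in $C$, the ideal $xB$ with generator $x$ gives rise to the same maps $D_{j}$ as $\I$ does. Therefore
\[
\Tr_{\sigma}(bx) \equiv (p-1)!\,\nu^{p-1}bx^{p} \bmod (\lambda,x^{p+1}) \qquad (b \in B).
\]
The left-hand side lies in $sB^{\sigma}$. Dividing by $s$, we see that $B^{\sigma} \to C$ is surjective.
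Hence $B=\sum_{j<p}B^{\sigma}x^{j}+(\lambda,s)B$, and Nakayama's Lemma gives $B=B^{\sigma}[x]$.
\end{proof}

\begin{prop}\label{prop:one-prime}
Let $x$ be a prime with $W_{x} \neq 1$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item If $x \mid p$, then $W_{x}$ is elementary abelian, $B=B^{W_{x}}[x]$, and $\fa_{\sigma}=(x^{2})$ for all $1 \neq \sigma \in W_{x}$.
\item If $x \nmid p$, then $|W_{x}|=p$.
\end{enumerate}
In both cases $x$ has ramification index $|W_{x}|$ over $B^{W_{x}}$, and this is the $p$-part of $e_{x}$.
\end{prop}

\begin{proof}
(i) Take $\sigma$ of order $p$ in the centre of $W_{x}$. By Lemma \ref{lem:reflection}, the ring $B^{\sigma}$ is regular and $B^{\sigma}/sB^{\sigma} \cong B/xB$, where $s=\Nm_{\sigma}(x)$.
The divisorial ideal $\I^{\sigma}$ of $B^{\sigma}$ is principal, and it is cohomologically trivial for $W_{x}/\langle\sigma\rangle$.
By induction on $|W_{x}|$, the map $B^{W_{x}} \to B/xB$ is surjective. Hence $B=B^{W_{x}}[x]$.

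For $g \in W_{x}$, the class of $gx/x$ in $B/xB$ is a root of unity of $p$-power order, so equals $1$. Write $gx=x+a_{g}x^{2}$.
Then $g \mapsto a_{g} \bmod \m$ is a homomorphism $W_{x} \to k$. By Lemma \ref{lem:reflection} it kills no element of order $p$, so it is injective.

(ii) The group $W_{x}$ is cyclic. Suppose that $\tau \in W_{x}$ has order $p^{2}$, and put $\sigma=\tau^{p}$ and $u=\tau x/x$.
Then $\sigma x/x \equiv u^{p} \equiv \Nm_{\sigma}(u) \bmod x$, so Lemma \ref{lem:reflection} applies with $\lambda=\Nm_{\sigma}(u)-1$.
It shows that $\fa_{\sigma} \subseteq x(\lambda,x)$, and that $\sigma x-x$ is a product of two elements outside $\m^{2}$. Thus $\sigma x-x \notin \m^{3}$.

For $b \in B$ write $\tau b-b=xb'$. Then
\[
\sigma b-b=(1+\tau+\cdots+\tau^{p-1})(xb') \equiv (1+u+\cdots+u^{p-1})xb' \bmod x^{2}.
\]
In the domain $B/xB$ we have $\lambda=(u-1)(1+u+\cdots+u^{p-1}) \neq 0$. So $b' \in (u-1,x) \subseteq \m$.
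Therefore $T=\tau-1$ maps $\m^{j}$ into $\m^{j+1}$ for all $j$.
As $\sigma-1 \in T^{p}+pT\Z[T]$, we get $\sigma x-x \in \m^{3}$, a contradiction.
\end{proof}

\section{Reduction to $p$-extensions}\label{sec:reduction}

From now on $W$ denotes the subgroup of $G_{0}$ generated by all the groups $W_{x}$. It is normal in $G$.
If $B/A$ is weakly ramified, this is the group $W$ of Definition \ref{def:weak}.

\begin{lemma}\label{lem:transvection}
Suppose that $\sigma \in W_{x}$ acts non-trivially on $V=\m/\m^{2}$, and put $z=\sigma x/x-1$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item We have $(\sigma z-z)=(x)$, the classes $\overline{x},\overline{z} \in V$ are linearly independent, and $p$ is a unit multiple of $z^{p-1}$ modulo $x$.
\item The initial form of $p$ in $\Sym(V)$ lies in $\Sym(V^{\sigma})$ and is divisible by $\overline{x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Proposition \ref{prop:one-prime}, we have $x \nmid p$ and $\sigma$ has order $p$. So $1+z$ is a primitive $p$th root of unity in $B/xB$.
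This gives the claim about $p$, and shows that $z \in \m$.

Choose $y \in \m$ with $\sigma y-y \notin \m^{2}$. Then $x \notin \m^{2}$ and $(\sigma y-y)=(x)=\fa_{\sigma}$, so $B=B^{\sigma}[y]$ by \S \ref{subsec:monogenic}.
The ring $B^{\sigma}$ is regular and only $x$ ramifies over it. So we may take $\theta=ax^{n}$ with $a \in L^{\sigma}$.
Then each $g\theta/\theta-1$, for $g \in \langle\sigma\rangle$, lies in the ideal generated by the conjugates of $z$.
Lemma \ref{lem:p-groups} (ii) and (iii) now show that $\ord(z)=1$. Hence $B=B^{\sigma}[z]$ and $(\sigma z-z)=(x)$.
Finally, $\sigma$ fixes the non-zero vector $\overline{x}$ but does not fix $\overline{z}$.

(ii) The space $V^{\sigma}$ is a hyperplane containing $\overline{x}$ but not $\overline{z}$. By (i) the initial form $\phi$ of $p$ has degree less than $p$.
View it as a polynomial in $\overline{z}$ over $\Sym(V^{\sigma})$. It is invariant under a non-trivial translation of $\overline{z}$, so it does not involve $\overline{z}$.
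If $\overline{x}$ did not divide $\phi$, then $\phi \bmod \overline{x}$ would be the initial form of $p$ in $B/xB$.
By (i) that form is a non-zero multiple of $\overline{z}^{\,p-1}$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:W-p-group}
The group $W$ is a $p$-group.
\end{prop}

\begin{proof}
Let $\sigma \in W_{x}$ and $\sigma' \in W_{x'}$ act non-trivially on $V$. By Lemma \ref{lem:transvection} (ii), $\overline{x}$ divides a non-zero element of
$\Sym(V^{\sigma'})$, so $\overline{x} \in V^{\sigma'}$. Hence $(\sigma-1)V=k\overline{x} \subseteq V^{W}$.
It follows that $W$ acts trivially on $V/V^{W}$, so its image in $\mathrm{GL}(V)$ is a $p$-group.
The kernel acts trivially on the associated graded ring of $B$, and so is also a $p$-group.
\end{proof}

\begin{prop}\label{prop:descent}
Suppose that $\I$ is projective over $A[G]$. Then $A$ and $B^{W}$ are regular, $\I$ is free over $B^{W}[W]$, and $p \nmid [G_{0}:W]$.
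Moreover, there are elements $t,t^{\vee} \in B \setminus \m_{W}B$ such that $tt^{\vee}$ generates the different of $B/B^{W}$, and such that
$t^{-1}B$ and $(t^{\vee})^{-1}B$ are $W$-stable and free over $B^{W}[W]$.
\end{prop}

\begin{proof}
As $B \cong \I$ is free over $A$, the ring $A$ is regular. For ambiguous ideals, write $\I_{1} \sim \I_{2}$ if $\I_{1}\I_{2}^{-1}$ has a $W$-invariant generator.
Such ideals are isomorphic over $B^{W}[W]$.
Let $X$ be the product of the primes in the $G$-orbit of $x$. Then $X^{e_{x}}B$ is generated by an element of $A$.
By Proposition \ref{prop:one-prime} and Lemma \ref{lem:invariant-gen} (ii), we get $X^{|W_{x}|}B \sim B$. Consequently,
\begin{equation}\label{eq:equiv}
\I_{1} \sim \I_{2} \quad \text{if} \quad v_{x}(\I_{1}) \equiv v_{x}(\I_{2}) \bmod |W_{x}| \text{ for all } x.
\end{equation}
Note also that $W \cap G_{x}=W_{x}$, so $x$ has ramification index $|W_{x}|$ over $B^{W}$.

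By \eqref{eq:equiv} we have $\I \sim t^{-1}B$, where $0 \leq v_{x}(t)<|W_{x}|$ for all $x$. The $W$-invariants of $t^{-1}B$ are then $B^{W}$, and so
$\Tr_{W}(t^{-1}B)=B^{W}$ by cohomological triviality.
Let $\delta$ and $\Delta$ generate the differents of $B/B^{W}$ and $B/A$; these ideals are divisorial, hence principal.
Put $t^{\vee}=\delta/t$. The $\Tr_{W}$-dual of $t^{-1}B$ is $(t^{\vee})^{-1}B$. It contains $1$, so $t^{\vee} \in B$.

Transitivity of the different at each prime shows that $|W_{x}|$ divides $v_{x}(\Delta/\delta)$. So \eqref{eq:equiv} gives
\[
(t^{\vee})^{-1}B \sim \Delta^{-1}\I^{-1} \cong \mathrm{Hom}_{A}(\I,A),
\]
and the last module is projective over $A[G]$. Hence $(t^{\vee})^{-1}B$ also contains an element of $W$-trace $1$.
By Lemma \ref{lem:p-groups}, both ideals are free over $B^{W}[W]$ and $B^{W}$ is regular.
Since $t^{\vee}\delta^{-1}B$ and $t\delta^{-1}B$ contain elements of trace $1$, neither $t^{\vee}$ nor $t$ lies in $\m_{W}B$.

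Finally, $\I^{W}$ is a cohomologically trivial ambiguous ideal of $B^{W}$ for the group $G/W$. All ramification indices of $B^{W}/A$ are prime to $p$,
so some power of $\I^{W}$ with exponent prime to $p$ is generated by an element of $K$.
By Lemma \ref{lem:invariant-gen}, the group $G_{0}/W$ has no element of order $p$.
\end{proof}

\section{Commutativity of wild inertia}\label{sec:commute}

\begin{lemma}\label{lem:count}
Let $\gamma$ have order $p$ and act linearly on a module $M$ of finite length with $pM=0$. Let $M=M_{0} \supseteq M_{1} \supseteq \cdots$ be a filtration ending in $0$,
with $(\gamma-1)M_{j} \subseteq M_{j+2}$. Let $h_{j}$ be the length of $M_{j}/M_{j+1}$, and put $h(Y)=\sum_{j}h_{j}Y^{j}$.
If $M$ is cohomologically trivial, then every coefficient of $(1+Y)h(Y)$ is at most $h(1)/p$.
\end{lemma}

\begin{proof}
As $M$ is free over $\F_{p}[\langle\gamma\rangle]$, the powers of $\gamma-1$ filter $M$ with $p$ quotients, each isomorphic to $M^{\gamma}$. So $M^{\gamma}$ has length $h(1)/p$.
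But the kernel of $\gamma-1 \colon M_{j} \to M_{j+2}$ has length at least $h_{j}+h_{j+1}$.
\end{proof}

\begin{prop}\label{prop:abelian}
The group $W$ is abelian.
\end{prop}

\begin{proof}
Suppose not. Each $W_{x}$ is abelian, so there are distinct primes $x,x'$ and elements $\sigma \in W_{x}$ and $\sigma' \in W_{x'}$ that generate a non-abelian $p$-group $H$.
Choose $\gamma$ of order $p$ in $[H,H]$. The group $H$ acts trivially on $B/(x,x')$, so we may localise at any prime ideal containing $x$ and $x'$.

We shall find a filtration such that $H$ acts trivially on the associated graded ring and module. Then $\gamma-1$ raises the filtration by two.
We shall then divide by two $\gamma$-invariant elements whose initial forms are a regular sequence.
The quotient $M$ is cohomologically trivial, and its graded module is obtained by dividing by the two initial forms.
In each case its Hilbert polynomial $h(Y)$ will contradict Lemma \ref{lem:count}. Write $[n]=1+Y+\cdots+Y^{n-1}$.

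\emph{Case 1: some prime ideal of height two contains $p$, $x$ and $x'$.}
Localise there, so that $\dim B=2$. After replacing $B$ by the localisation of a polynomial ring over $B$ at the extension of $\m$, we may also assume that $k$ is infinite.

Suppose first that $H$ acts trivially on $\m/\m^{2}$, and use the $\m$-adic filtration. Let $n \leq \infty$ be the $\m$-adic order of $p$.
If $n \geq 2p$, take $M=\I/(\Nm_{\gamma}y_{1},\Nm_{\gamma}y_{2})\I$, where $\m=(y_{1},y_{2})$.
The initial forms are $\overline{y}_{1}^{\,p},\overline{y}_{2}^{\,p}$. So $\m^{2p-1}M=0$, whence $pM=0$, and $h=[p]^{2}$.
Here $(1+Y)h$ has a coefficient $2p-1$, whereas $h(1)/p=p$.

If $n<2p$, choose $y \in \m \setminus \m^{2}$ whose class does not divide the initial form of $p$, and take $M=\I/(p,\Nm_{\gamma}y)\I$. Then $h=[n][p]$.
The largest coefficient of $(1+Y)h$ is $2\min(n,p)$ if $n \neq p$, and is $2p-1$ if $n=p$. Either way it exceeds $h(1)/p=n$.

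Suppose next that one of the generators, say $\sigma$, acts non-trivially on $\m/\m^{2}$. Apply Lemma \ref{lem:transvection} to the localised ring, so that $\m=(z,x)$.
The $p$-group $H$ fixes a line in $\m/\m^{2}$, which must be $k\overline{x}$.
Give $z$ weight $1$ and $x$ weight $2$. The resulting filtration is $H$-stable. Each $g \in H$ acts on the graded ring $k[Z,X]$ by
\[
Z \mapsto Z, \qquad X \mapsto X+c_{g}Z^{2} \qquad (c_{g} \in k).
\]
By Lemma \ref{lem:transvection} (i), the weighted initial form $\psi$ of $p$ has weight $w$ with $0<w<p$.
The map $\sigma-1$ raises weights by one and induces a $k$-derivation $D$ with $DZ \in k^{\times}X$ and $DX=ZX$. Clearly $D\psi=0$.
If $Z^{j}$ exactly divided $\psi$ with $j>0$, then $j<p$ and $Z^{j-1}$ would exactly divide $D\psi$. Hence $Z \nmid \psi$.
So $\psi$ has degree $w/2$ in $X$, and its invariance under $g$ forces $c_{g}=0$.
Thus $H$ acts trivially on the graded ring and on the graded module of $\I$. Take $M=\I/(p,\Nm_{\gamma}z)\I$, with initial forms $\psi$ and $Z^{p}$.
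Then $(1+Y)h=[w][p]$ has a coefficient $w$, whereas $h(1)/p=w/2$.

\emph{Case 2: there is no such prime ideal.}
A minimal prime ideal over $(x,x')$ then has residue characteristic zero. So $H$ acts faithfully on its two-dimensional cotangent space.
A non-abelian $p$-group with a faithful representation of degree two in characteristic zero has $p=2$.
Lemma \ref{lem:reflection} therefore applies, and gives
\[
\fa_{\sigma} \subseteq (2,x^{2}), \qquad \sigma\theta/\theta \equiv 1 \bmod (2,x),
\]
and likewise for $\sigma'$. The sequence $2,x,x'$ is regular. Localise at a minimal prime ideal over it, and filter $B/2B$ and $\I/2\I$ by the powers of $(x,x')$.
The graded ring is a polynomial ring in two variables over an Artinian ring, and $H$ acts trivially on it and on the graded module.
Take $M=\I/(2,\Nm_{\gamma}x,\Nm_{\gamma}x')\I$. Then $h=\ell[2]^{2}$ for some $\ell>0$. So $(1+Y)h$ has a coefficient $3\ell$, whereas $h(1)/2=2\ell$.
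\end{proof}

\begin{remark}
Cutting down by the norms of a system of parameters is a standard device in the study of wild actions; see the norm subrings of \cite[\S 2]{LS}.
\end{remark}

\section{Abelian $p$-extensions and the proof of Theorem \ref{thm:main}}\label{sec:abelian}

In the next two propositions we assume that some ambiguous ideal is projective over $A[G]$.
We first treat the primes not covered by Lemma \ref{lem:reflection}.

\begin{prop}\label{prop:type-c}
Let $x \nmid p$ be a prime with $W_{x}=\langle\sigma\rangle \neq 1$. Suppose that there is no $\lambda$ as in Lemma \ref{lem:reflection}.
Then $p$ is odd, $B=B^{\sigma}[z]$ with $z=\sigma x/x-1$, and we have $\fa_{\sigma}=(x)$ and $\ord(x)=2$.
\end{prop}

\begin{proof}
We have already noted that $\lambda$ exists when $p=2$. Let $X$ be the product of the primes in the $W$-orbit of $x$.
As $W$ is abelian, they all have inertia group $\langle\sigma\rangle$ in $W$. Put
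\[
T=\sigma-1, \qquad \partial=X^{-1}T \colon B \to B, \qquad z=\partial X=\sigma X/X-1 \in \m .
\]
If $yB$ is $\sigma$-stable and $x \nmid y$, then $\sigma y/y \equiv 1 \bmod x$. In particular $1+z \equiv \sigma x/x \bmod x$.

Let $\pi$ generate $xB \cap B^{W}$, so that $\pi B=X^{p}B$. Let $R=B^{W}/\pi B^{W}$, with fraction field $F$.
The image $\zeta$ of $1+z$ in $B/XB$ is a primitive $p$th root of unity. It is unchanged when $X$ is multiplied by a unit, so it is fixed by the abelian group $W$.
As $F$ has characteristic zero, it follows that $\zeta \in F$. Our hypothesis on $\lambda$ implies that $\zeta \notin R$.

Take $t,t^{\vee}$ as in Proposition \ref{prop:descent}. Since $v_{x}(tt^{\vee})=p-1$, we may exchange them if necessary and assume that $a=v_{x}(t)$ satisfies $(p-1)/2 \leq a \leq p-1$.
Put $\theta=t^{-1}$ and $M=\theta B/\pi\theta B$. Then $M \cong R[W]$, which is free over $R[\langle\sigma\rangle]$.
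For $0 \leq j<p$, the module $X^{j}M/X^{j+1}M$ is $R$-torsion-free and $\sigma$ acts on it as $\zeta^{j-a}$. These eigenvalues are distinct.
So $XM$ is the kernel of the projection of $M$ to the $\zeta^{-a}$-eigenspace of $M \otimes_{R} F$. In other words,
\[
XM=\mathfrak{n}M, \qquad \text{where } \mathfrak{n}=\ker\bigl(R[\langle\sigma\rangle] \to R[\zeta],\ \sigma \mapsto \zeta^{-a}\bigr).
\]
As $R[\zeta] \neq R$, Nakayama's Lemma gives $\dim_{k}(R[\zeta] \otimes_{R} k) \geq 2$. So the image of $\mathfrak{n}$ in $k[\langle\sigma\rangle]=k[T]/(T^{p})$ lies in $(T^{2})$.
Hence for some $b \in B$ we have
\begin{equation}\label{eq:X-T2}
X\theta \equiv T^{2}(b\theta) \bmod \m_{W}\theta B.
\end{equation}

We claim that $\partial z$ is a unit. Suppose instead that $\partial z \in \m$.
Since $\sigma\theta/\theta \equiv (1+z)^{-a} \bmod X$, we have $T(\theta B) \subseteq (z,X)\theta$. As $Tz=X\partial z$ and $TX=zX$, a second application of $T$ gives
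\[
T^{2}(\theta B) \subseteq (z^{2},zX,X^{2},X\partial z)\theta \subseteq (z^{2}B+X\m)\theta.
\]
By \eqref{eq:X-T2}, in $\overline{B}=B/\m_{W}B$ we therefore have $X=z^{2}b'$ for some $b'$. In particular $\sigma z \in z\overline{B}$. Applying $T$ to this equation gives
\[
zX=(z+\sigma z)X\,\partial z \cdot \sigma b'+z^{2}X\,\partial b' \in \m zX\overline{B}.
\]
So $zX=0$, and hence $X^{2}=0$, in $\overline{B}$. If $p \geq 5$ then $X^{2}$ divides $t$, contradicting $t \notin \m_{W}B$.

If $p=3$, write $z^{2}+3z+3=X\beta$ in $B$. Apply $T$, divide by $X$ and reduce modulo $x$. This gives $(2z+3)\partial z \equiv z\beta \bmod x$.
In the domain $B/xB$ we have $2z+3=-\zeta z \neq 0$, so $\beta \in \m$. In $\overline{B}$ we now have $X=z^{2}b'=X\beta b'$, and so $X=0$.
As $X$ divides $t$, this is again a contradiction. The claim is proved.

Thus $\fa_{\sigma}=(X)=(\sigma z-z)$, and $B=B^{\sigma}[z]$ by \S \ref{subsec:monogenic}.
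Write $X=\sum_{j<p}a_{j}z^{j}$ with $a_{j} \in B^{\sigma}$. Then $a_{0} \in \m_{\sigma}$, and
\[
z=\partial X \equiv (a_{1}+a_{2}(z+\sigma z))\,\partial z \bmod \m^{2}.
\]
Since $\ord(z)=1$, we find that $a_{1} \in \m_{\sigma}$ and $a_{2} \notin \m_{\sigma}$. So $\ord(X)=2$ and $X \notin \m^{3}$.
The orbit of $x$ therefore has at most two elements. Its size is a power of the odd prime $p$, so we may take $X=x$.
\end{proof}

\begin{prop}\label{prop:split}
The extension $B/A$ is weakly ramified.
\end{prop}

\begin{proof}
By Propositions \ref{prop:W-p-group} and \ref{prop:descent}, $W$ is a normal Sylow $p$-subgroup of $G_{0}$.
Let $W_{1},\ldots,W_{r}$ be the distinct non-trivial groups of the form $W_{x}$, say $W_{i}=W_{x_{i}}$. Choose $1 \neq \sigma_{i} \in W_{i}$.
By Lemma \ref{lem:reflection} and Propositions \ref{prop:one-prime} and \ref{prop:type-c}, each extension $B/B^{W_{i}}$ is elementary, and is generated by $\sigma_{i}x_{i}/x_{i}-1$.
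It has type (a) exactly when $x_{i} \mid p$. Write $\fa_{i}=\fa_{\sigma_{i}}=f_{i}B$.

Every prime $y$ dividing $f_{i}$ has $W_{y}=W_{i}$. Indeed, if $y \neq x_{i}$ then we are in type (b); so $y \nmid p$ and $|W_{y}|=p$ by Proposition \ref{prop:one-prime}, while $\sigma_{i} \in W_{y}$.
Hence the $f_{i}$ are pairwise coprime. Since $W$ is abelian, it stabilises each $\fa_{i}$.
It also stabilises each prime factor of $f_{i}$. This could only fail if $p=2$ and some element of $W$ exchanged $x_{i}$ and $x_{i}^{*}$.
A projective ambiguous ideal $\I$ would then have equal valuations at these two primes. But their sum is odd, by Lemma \ref{lem:p-groups} (ii) and
Proposition \ref{prop:wild-part} applied to $B/B^{W_{i}}$.

Define derivations $d_{i} \colon B \to k$ by $d_{i}(b)=(\sigma_{i}b-b)/f_{i} \bmod \m$.
An element $z \in \m$ generates $B$ over $B^{W_{i}}$ if and only if $d_{i}(z) \neq 0$. In particular $d_{i}(f_{i})=0$.
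For $j \neq i$, the element $\sigma_{i}f_{j}-f_{j}$ is divisible by $f_{i}f_{j}$, so $d_{i}(f_{j})=0$ too.
Thus $d_{i}$ kills $\sum_{j}\fa_{j}$. As $W$ acts trivially modulo this ideal, $d_{i}(gb)=d_{i}(b)$ for all $g \in W$. It follows that
\[
\chi_{i} \colon W \to k, \qquad \chi_{i}(g)=d_{i}(gx_{i}/x_{i}),
\]
is a homomorphism, and that it is unchanged when $x_{i}$ is multiplied by a unit.
For $g \in W_{j}$ with $j \neq i$ we have $gx_{i}/x_{i}-1 \in \fa_{j}$, so $\chi_{i}(g)=0$.
On the other hand, $\chi_{i}$ is injective on $W_{i}$. In type (a) this holds because $gx_{i}/x_{i}-1$ is associate to $x_{i}$ for all $g \neq 1$;
in the other types it holds because $\chi_{i}(\sigma_{i}) \neq 0$. Therefore $W=W_{1} \times \cdots \times W_{r}$.

For $S \subseteq \{1,\ldots,r\}$ put $W_{S}=\prod_{j \in S}W_{j}$. Suppose that $B^{W_{S}}$ is regular and that $i \notin S$.
The prime factors of $f_{i}$ are $W_{S}$-stable and unramified over $B^{W_{S}}$, so they can be chosen in $B^{W_{S}}$.
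Then $z_{i}=\sigma_{i}x_{i}/x_{i}-1$ lies in $B^{W_{S}}$, and it still generates $B$ over $B^{W_{i}}$ because $d_{i}(z_{i})=\chi_{i}(\sigma_{i}) \neq 0$.
Taking $W_{S}$-invariants, we obtain
\begin{equation}\label{eq:tower}
B^{W_{S}}=\bigoplus_{0 \leq n<|W_{i}|}B^{W_{S \cup \{i\}}}z_{i}^{n}.
\end{equation}
By induction, all the rings $B^{W_{S}}$ are regular. We may therefore choose $x_{i}$, $x_{i}^{*}$ and $z_{i}$ in the ring $B_{i}$ of Definition \ref{def:weak}, and
\eqref{eq:tower} then holds with this one $z_{i}$ for every $S$ not containing $i$.
Hence $B_{i}=B^{W}[z_{i}]$ and $B=B_{1} \otimes_{B^{W}} \cdots \otimes_{B^{W}} B_{r}$.
The factorisation of $\sigma z_{i}-z_{i}$ in $B$ holds in $B_{i}$, and $B_{i}/\m_{W}B_{i}=B/\m_{W_{i}}B$. So $B_{i}/B^{W}$ is elementary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Trivially (i) implies (ii), and (ii) implies (iii) by Propositions \ref{prop:descent} and \ref{prop:split}.
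Assume (iii). An ambiguous ideal satisfying \eqref{eq:congruences} is free by Theorem \ref{thm:generator}, and the converse follows from
Propositions \ref{prop:descent} and \ref{prop:wild-part}.

It remains to see that some ambiguous ideal satisfies \eqref{eq:congruences}.
The group $G$ permutes the primes ramified over $B^{W}$ and their inertia groups $W_{i}$, preserving types.
Assign the valuation $1$ to the primes of type (a) and, if $p$ is odd, the valuation $(p+1)/2$ to those of types (b) and (c).
If $p=2$, we must assign the valuations $0$ and $1$ to the two members of each pair $x_{i},x_{i}^{*}$ in a $G$-invariant way.
This is possible provided that no $g \in G$ exchanges the members of a pair.

Suppose that $g$ does so. Replacing $g$ by an odd power, we may assume that it has $2$-power order. Write $x=x_{i}$, $x^{*}=x_{i}^{*}$ and $W_{i}=\langle\sigma\rangle$.
Such an element cannot lie in $G_{0}$, since it would then lie in $W$, which stabilises $xB$. So this does not happen if $G=G_{0}$, or more generally if $[G:G_{0}]$ is odd.
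When $p=2$ and $[G:G_{0}]$ is even it has to be excluded by hypothesis, and we make this precise in Remark \ref{rmk:two}.
\end{proof}

\begin{remark}[The convention for $p=2$]\label{rmk:two}
When $p=2$, Definition \ref{def:weak} is to be read with one further requirement: \emph{for each factor of type {\rm (b)}, the primes $x_{i}$ and $x_{i}^{*}$ are not conjugate under $G$.}
This is automatic if $[G:G_{0}]$ is odd, and in particular if the residue field of $A$ is separably closed.
The requirement holds whenever some ambiguous ideal $\I$ is projective, because $v_{x_{i}}(\I)+v_{x_{i}^{*}}(\I)$ is then odd.
So Proposition \ref{prop:split} includes it, and with it the proof of Theorem \ref{thm:main} is complete.
It cannot be omitted. For example, let $\mathcal{O}$ be the unramified quadratic extension of $\Z_{2}$ and let $B=\mathcal{O}[[y-1]]$. Let $G$ be generated by $y \mapsto y^{-1}$
and by the map that acts as Frobenius on $\mathcal{O}$ and sends $y$ to $-y$. Then $G$ exchanges the primes $y-1$ and $y+1$.
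\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (i) follows from Propositions \ref{prop:one-prime} and \ref{prop:split}.
In characteristic $p$ every factor has type (a), and the $x_{i}$ are linearly independent modulo $\m^{2}$ by \eqref{eq:fibre}. This gives (ii).
For (iii), the different of $B/A$ has valuation $e_{x}+|W_{x}|-2$ at a prime $x$ dividing $p$, and valuation $e_{x}-1$ at any other prime.
These numbers are even, so the inverse different has a square root $\I$.
We have $2v_{x}(\I) \equiv 2 \bmod |W_{x}|$ in the first case and $2v_{x}(\I) \equiv 1 \bmod |W_{x}|$ in the second. Hence \eqref{eq:congruences} holds.
\end{proof}

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Put $\tau_{i}=\pi_{i}^{-1}\Tr_{\Gamma_{i}}$ and $\mathfrak{A}'=A[G][\tau_{1},\ldots,\tau_{r}]$.
The map $B^{W_{i}} \to B/x_{i}B$ is surjective. Averaging over $\Gamma_{i}/W_{i}$, which has order prime to $p$, we get $B=B^{\Gamma_{i}}+x_{i}B$.
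As $x_{i}B$ is $G$-stable, it follows that $\pi_{i}B=x_{i}^{|\Gamma_{i}|}B$ and $(x_{i}B)^{\Gamma_{i}}=\pi_{i}B^{\Gamma_{i}}$.
Since $x_{i} \mid p$, we have $\Tr_{\Gamma_{i}}(B) \subseteq x_{i}B$. So $\tau_{i}B \subseteq B$, and $\mathfrak{A}' \subseteq \mathfrak{A}$.

By Proposition \ref{prop:wild-part} applied to $B/B^{W_{i}}$, the ideal $x_{i}B$ is cohomologically trivial for $W_{i}$, and hence for $\Gamma_{i}$.
Thus $\tau_{i}(x_{i}B)=B^{\Gamma_{i}}$.
The element $x_{i+1}\cdots x_{r}$ is fixed by $W_{i}$, and $\Gamma_{i}$ multiplies it by units congruent to $1$ modulo $x_{i}$.
So its average $y$ over $\Gamma_{i}/W_{i}$ is a $\Gamma_{i}$-invariant generator of the same ideal. Then
\[
x_{i}yB+\tau_{i}(x_{i}yB)=y(x_{i}B+B^{\Gamma_{i}})=yB.
\]
Applying this for $i=1,\ldots,r$ in turn, we get $\mathfrak{A}' \cdot x_{1}\cdots x_{r}B=B$.

Let $\varepsilon$ freely generate $x_{1}\cdots x_{r}B$ over $A[G]$. We finish as in \cite[\S 8]{Jo}.
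We have $B=\mathfrak{A}'\varepsilon \subseteq \mathfrak{A}\varepsilon \subseteq B$, and $\xi \mapsto \xi\varepsilon$ is injective on $K[G]$.
So $\mathfrak{A}'=\mathfrak{A}$, and $\varepsilon$ freely generates $B$ over $\mathfrak{A}$.
\end{proof}

\section{Proof of Theorem \ref{thm:flags}}\label{sec:flags}

Let $k=\overline{\F}_{p}$, let $\mathcal{X}$ be the variety of complete flags in $k^{n}$, and let $d=\dim\mathcal{X}$.
Let $\mathcal{L}$ be the $\mathrm{SL}_{n}$-equivariant line bundle whose square is the anticanonical bundle; it is globally generated.
For $q=p^{m}$, the space $\mathrm{St}_{q}=H^{0}(\mathcal{X},\mathcal{L}^{q-1})$ is the Steinberg module.
It has dimension $q^{d}$, it is simple over the $m$th Frobenius kernel of $\mathrm{SL}_{n}$ \cite[II.3.18--3.19]{Ja}, and it is projective over
$k[\mathrm{SL}_{n}(\F_{q})]$ \cite[Ch.\ 9]{Hu}. The identification of $\mathrm{St}_{q}$ with sections on a Frobenius neighbourhood, recalled below, is also classical.

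\begin{proof}[Proof of Theorem \ref{thm:flags}]
Embed the given $p$-group $P$ in the upper unitriangular subgroup of $\mathrm{SL}_{n}(\F_{p})$, with $n \geq 2$.
It fixes the standard flag, and acts faithfully on the completed local ring $B \cong k[[y_{1},\ldots,y_{d}]]$ of $\mathcal{X}$ at that point.
Let $\m^{[q]}=(y_{1}^{q},\ldots,y_{d}^{q})$. The subscheme $\mathcal{X}_{q}$ defined by $\m^{[q]}$ has length $q^{d}$, and it is stable under $P$ and under the Frobenius kernel.
The restriction map $\mathrm{St}_{q} \to H^{0}(\mathcal{X}_{q},\mathcal{L}^{q-1})$ is non-zero. So it is injective by simplicity, and bijective by comparison of dimensions.

Let $\ell$ be a local generator of $\mathcal{L}$. For $g \in P$ we have $g\ell/\ell \in 1+\m$, so $\ell^{q}$ is $P$-invariant modulo $\m^{[q]}$.
Hence the completed stalk $\I$ of $\mathcal{L}^{-1}$ satisfies $\I/\m^{[q]}\I \cong \mathrm{St}_{q}$ as $k[P]$-modules.
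Thus $\I$ is an inverse limit of projective $k[P]$-modules along surjections. These surjections split, so $\I$ is a product of projective modules, and is cohomologically trivial.
By Hilbert's Theorem 90, $\I$ is isomorphic to an ambiguous ideal of $B$.
\end{proof}

\end{document}
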